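\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\eta}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\del}{\partial}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A Short Proof of the Singularity of\\ Nearcritical Percolation Exploration Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aumann proved that scaling limits of nearcritical percolation exploration paths with different parameters are mutually singular. We give a shorter proof. The main difficulty is to control how a crossing probability depends on a fractal part of the boundary. We reduce this to a one-arm estimate by exploring from the opposite corner of the domain. The quad-crossing topology, kernel convergence, and six-arm and half-plane estimates are no longer needed.
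\end{abstract}

\section{Introduction}

The exploration path of critical site percolation on the triangular lattice converges to ${\rm SLE}_6$. Other limits appear if the percolation parameter approaches $\frac12$ at a suitable speed as the mesh tends to zero. Garban, Pete and Schramm \cite{gps} constructed the nearcritical limit of the whole configuration, and Yao \cite{yao} recently proved that the exploration path in a disc converges as well. We use neither result and work with subsequential limits.

Nolin and Werner \cite{nw} showed that nearcritical limits of the path are singular with respect to ${\rm SLE}_6$. Aumann \cite{a1} extended this to any two different parameters. Both proofs let the path take many small tests, and compare the outcomes with their conditional probabilities given the past. These are crossing probabilities of domains bounded in part by the path itself, and one has to pass to the limit in them. Nolin and Werner could use Cardy's formula for this. Aumann makes them converge by means of the quad-crossing space of Schramm and Smirnov \cite{ss}. He then proves a continuity lemma for kernel convergence of quads, using five auxiliary quads, \cite[Lemma A.1]{ss} and the six-arm bound. The problem does not arise for full configurations, whose singularity is easier to prove \cite{a2}.

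In this note we simplify that part of the proof. First, we show that the conditional probabilities need not converge. If the two limit laws were not singular, two discrete paths could be coupled so as to have the same limit with positive probability, and it is enough to compare these two paths with each other. Second, the comparison can be made directly (Lemma~\ref{lem:stable}). We run an exploration towards the past, starting from the far side of the domain. It is the same for both paths until it comes close to them, and by then the outcome is decided unless a one-arm event occurs. The coupling also allows us to work at a single scale, with a plain variance bound in place of a stopped martingale and the Borel--Cantelli lemma.

The rest of the strategy is not ours. The test, the estimate by pivotal sites and the second moment argument in half-annuli come from \cite{nw}. The exact form of the test domain and the martingale property behind Lemma~\ref{lem:var} come from \cite{a1}. Controlling a change of boundary by an explored crossing and one further arm is the idea of \cite[Lemma A.1]{ss}; see \cite{cn,bcl} for related continuity statements at criticality. We prove all of these steps here, and quote only the classical estimates listed in Section~\ref{ssec:tools}.

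Section~\ref{sec:not} fixes the notation and states the theorem. Section~\ref{sec:heu} is an informal outline, and Section~\ref{sec:proof} contains the proof.

\section{Notation and Statement of the Main Theorem}\label{sec:not}

We use the setting of \cite{a1}. Let $H_r=\{z\in\mathbb C:|z|<r,\ \IM z>0\}$, and consider the hexagons of mesh $\e$ contained in $\overline{H_r}$. Let $\al_j(u,v)=\al_j^\e(u,v)$ be the probability, at $p=\frac12$, that $j$ arms of alternating colours cross an annulus with radii $u<v$. For $u=\e$ the arms start from a single hexagon.

Let $\mu_\e\to\mu$ and $\la_\e\to\la$ as $\e\to0$. For $\iota\in\{\mu,\la\}$, let $P^\iota=P^\iota_\e$ be the law under which the hexagons are independently blue with probability
\[
 p^\iota=\frac12+\iota_\e\,\frac{\e^2}{\al_4(\e,1)}
\]
and yellow otherwise. The negative real axis is blue and the positive one is yellow. The \emph{exploration path} starts at $0$, keeps blue on its left and yellow on its right, and stops when it is $\e$-close to the semicircle. Its law under $P^\iota_\e$ is denoted by $\G^\iota_\e$. This is a measure on the Polish space of curves in $\overline{H_r}$, with the uniform distance up to increasing reparametrisation. The families $(\G^\iota_\e)_\e$ are tight \cite{ab,nw}.

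\begin{thm}[Aumann]\label{thm}
Let $\mu<\la$ and $r>0$. Let $\e_k\to0$ be such that $\G^\mu_{\e_k}\to\G^\mu$ and $\G^\la_{\e_k}\to\G^\la$ weakly. Then $\G^\mu$ and $\G^\la$ are mutually singular.
\end{thm}

The statement in \cite{a1} also assumes that the $P^\mu_{\e_k}$-crossing probabilities of all quads converge. That can always be arranged along a subsequence, but it plays no role here. The corollaries in \cite{a1}, on infinitesimal initial segments and on scaling maps, are deduced there from the theorem, and we do not repeat them.

\section{Heuristics}\label{sec:heu}

This section is only an outline and is not used later. Cut the domain into cells of size $\delta$. The path visits about $n\approx\delta^{-7/4}$ of them. When it first enters a cell, we record whether it goes on to leave to the right ($Y=1$) or to the left ($Y=0$). Let $h^\iota$ be the conditional probability of $Y=1$ given the past. Counting pivotal hexagons shows that $h^\la-h^\mu$ is of order $g\approx\delta^{3/4}$.

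The sum of $Y-h^\mu$ over the cells is of order $\sqrt n$ for a $\mu$-path, and so is the sum of $Y-h^\la$ for a $\la$-path. Suppose now that a $\mu$-path and a $\la$-path are extremely close. Then they have the same outcomes $Y$. If they also have almost the same $h^\mu$, the two sums differ by about $ng\approx\delta^{-1}$. This is impossible, since $\sqrt n\approx\delta^{-7/8}$ is much smaller.

To see why $h^\mu$ is stable, explore the interface that decides $Y$ from its other end. Then $Y$ records on which side this exploration first hits the past. So $h^\mu$ behaves like a harmonic measure, and the one-arm bound plays the part of Beurling's estimate.

\section{Proof of the Main Theorem}\label{sec:proof}

Throughout, $\delta$ is small, and $\e$ belongs to the sequence $(\e_k)$ and is small compared with $\delta$. The positive constants $c,C$ may change from line to line and do not depend on $\delta$ or $\e$. A blue path is a curve in the interior of the union of the blue hexagons, and likewise for yellow.

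\subsection{Percolation Estimates}\label{ssec:tools}

We use the following results of Kesten \cite{k}, in the form given by Nolin \cite[Sections 3--7]{n}, and the exponents of Smirnov and Werner \cite{sw}. There is $r_0\le\min(1,r/2)$ such that (P1)--(P3) hold uniformly in $p\in[p^\mu,p^\la]$ and small $\e$, at all scales between $\e$ and $r_0$.

\begin{itemize}
\item[(P1)] \emph{RSW.} A rectangle of bounded aspect ratio is crossed in a given direction by a given colour with probability at least $c$. A monochromatic path crosses a given annulus with radii $u<v$ with probability at most $C(u/v)^c$.

\item[(P2)] \emph{Arm probabilities.} For $j\in\{2,4\}$, the probability of $j$ alternating arms across an annulus with radii $u<v$ is comparable to $\al_j(u,v)$. Moreover, at all scales, $\al_j(u,v)\al_j(v,v')\asymp\al_j(u,v')$, and as $u/v\to0$,
\[
 \al_2(u,v)=(u/v)^{1/4+o(1)},\qquad \al_4(u,v)=(u/v)^{5/4+o(1)}.
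\]

\item[(P3)] \emph{Arm separation and extension.} Let $j\in\{2,4\}$. Take a disc of radius $2v$ with $j$ disjoint polygonal corridors leading out of it. Within distance $v$ of its centre, centre a disc of radius $u\le v/2$ with $j$ disjoint corridors leading into it (for $u=\e$, take a hexagon and no inner corridors). Assign alternating colours to the corridors. With probability at least $c\,\al_j(u,v)$ there are $j$ disjoint arms, each of which traverses an inner corridor of its colour, the region between the discs and an outer corridor of its colour, without leaving them. Here $c$ depends on the shapes of the corridors, in units of $u$ and $v$.
\end{itemize}

These estimates are stated in \cite{n} below the characteristic length $L$ of $p$. That length is bounded below in our range. Indeed, if $L\le1$, then Kesten's relation $|p-\frac12|(L/\e)^2\al_4(\e,L)\asymp1$ gives $L^2\ge c\,\al_4(L,1)\ge cL^{3/2}$.

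We set $n=\delta^{-2}\al_2(\delta,1)$ and $g=\delta^2/\al_4(\delta,1)$. By (P2), for small $\delta$,
\begin{equation}\label{eq:ng}
 n\ge\delta^{-1},\qquad ng\ge1,\qquad ng^2\ge\delta^{-1/5}.
\end{equation}

\subsection{One Mesoscopic Cell}\label{ssec:one}

A \emph{cell} is a copy of the following figure, scaled by $\delta$ and translated to a point $z$. In discussing one cell, we use coordinates with origin $z$ and unit length $\delta$. Let
\[
 R=[-3,3]\times[0,4],\qquad T=(-1,1)^2,\qquad a=(0,4),
\]
and let $D$ be the disc of radius $6$ around $z$; see Figure~\ref{fig}. Cells will be placed in general position: no lattice vertex lies on a side of $R$ or $T$, and no lattice edge contains $a$ or a corner of $R$ or $T$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
 \draw[dotted] (-1,-1) rectangle (1,1);
 \draw[very thick] (-0.5,0)--(-3,0)--(-3,4)--(3,4)--(3,0)--(0.5,0);
 \draw[rounded corners=2pt] (0.4,-1.7)--(0.1,-1)--(-0.5,-0.4)--(-0.5,0.35)--(-0.1,0.35)--(0,-0.4)--(0.5,-0.4)--(0.5,0.45)--(0,0.7)--(0.2,1);
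 \draw[dashed] (0.2,1)--(0,4);
 \fill (0,4) circle (2pt) (0.2,1) circle (2pt) (-0.5,0) circle (2pt) (0.5,0) circle (2pt);
 \node at (0,4.3) {$a$}; \node at (0.45,1.25) {$x$};
 \node at (-0.82,-0.25) {$a^-$}; \node at (0.9,-0.25) {$a^+$};
 \node at (-3.4,2) {$\del^-$}; \node at (3.45,2) {$\del^+$};
 \node at (-1.7,2.3) {$U^-$}; \node at (1.8,2.3) {$U^+$};
 \node at (0.35,2.8) {$S$}; \node at (-1.25,-0.9) {$T$}; \node at (0.7,-1.5) {$K$};
 \begin{scope}[xshift=8cm]
 \draw (-3,0) rectangle (3,4);
 \draw[dotted] (-1,-1) rectangle (1,1);
 \draw[very thick] (3,3)--(0,2.5)--(-2,2)--(-2,0.667)--(1.5,0.667);
 \draw[very thick,dashed] (-3,3)--(0,2.5)--(2,2)--(2,0.333)--(-1.5,0.333);
 \filldraw[fill=white] (0,2.5) circle (0.5);
 \node at (-2.6,3.6) {$R$}; \node at (-1.25,-0.9) {$T$};
 \end{scope}
\end{tikzpicture}
\caption{Left: a good cell. Right: the blue (solid) and yellow (dashed) corridors of Lemma~\ref{lem:gain}.}\label{fig}
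\end{figure}

Let $\g$ be a curve that starts and ends outside $D$. Let $\sigma$ be the first time, at or after its first visit to $R$, at which $\g$ is not in $T$. The cell is \emph{good} if $\sigma$ exists and $\g(\sigma)$ lies on the top side of $T$. In that case we call $K=\g[0,\sigma]$ the \emph{past} and $x=\g(\sigma)$ its tip. Note that $K\cap R\subset T\cup\{x\}$.

Follow $\del R$ anticlockwise from $a$ until it first meets $K$, at a point $a^-$. This arc is the \emph{wall} $\del^-$. Going clockwise gives $a^+$ and the wall $\del^+$. Let $\tau$ be the first time after $\sigma$ at which $\g$ hits a wall. Set $Y=1$ if $\g(\tau)\in\del^+$, and $Y=0$ otherwise. Finally, let $S$ be the segment from $x$ to $a$, let $\kappa^\pm$ be the part of $\g$ from $a^\pm$ to $x$, and let $J^\pm$ be the closed curve formed by $\kappa^\pm$, $S$ and $\del^\pm$.

Now let $\g$ be a discrete exploration path. Then $J^\pm$ are Jordan curves in $R\cup T$, and we denote their interiors by $U^\pm$. Looking at the top side of $R$, we see that $J^-$ runs anticlockwise and $J^+$ clockwise. So $U^-$ lies to the left of $\kappa^-$ and $U^+$ to the right of $\kappa^+$. The past starts outside $J^\pm$ and does not cross them, so it avoids $U^\pm$. The domains $U^\pm$ are disjoint. Glued along $S$, they form a quad $Q\subset D$ with consecutive sides $\kappa^-,\kappa^+,\del^+,\del^-$.

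Call a hexagon \emph{frozen} if $K$ runs along one of its edges. Given $K$, the other hexagons are independent and have their original law. By the orientations just described,
\begin{equation}\label{eq:frozen}
 \text{frozen hexagons inside $U^-$ are blue, and those inside $U^+$ are yellow.}
\end{equation}
The curve $\g[\sigma,\tau]$ runs in $Q$ from $x$ to a wall, with a blue path along its left and a yellow path along its right. Since crossings of $Q$ in the two directions must intersect,
\begin{equation}\label{eq:cross}
\begin{aligned}
 Y=1&\iff\text{a blue path in $Q$ joins $\kappa^-$ to $\del^+$},\\
 Y=0&\iff\text{a yellow path in $Q$ joins $\kappa^+$ to $\del^-$}.
\end{aligned}
\end{equation}
We write $h^\iota(K)=P^\iota[Y=1\mid K]$.

\begin{lem}\label{lem:gain}
If the cell is good and no frozen hexagon meets a vertical side of $R$, then $h^\la(K)-h^\mu(K)\ge cg$.
\end{lem}

\begin{proof}
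Sample a configuration with parameter $p\in[p^\mu,p^\la]$ on all hexagons, to be overwritten on the frozen ones. Let $f$ be a hexagon within distance $\frac14$ of $(0,\frac52)$. By (P3), with probability at least $c\,\al_4(\e,\delta)$ it has four arms that follow the corridors of Figure~\ref{fig}. A blue arm ends on the right side of $R$ and a yellow arm on the left side. A second blue arm passes to the left of $T$ and then crosses it at height about $\frac23$. A second yellow arm passes to the right of $T$ and then crosses it at height about $\frac13$.

The first two arms meet no frozen hexagon. The last two must meet one, because $K$ crosses $T$ from height $0$ to height $1$. The blue arm first does so in $U^-$ and the yellow arm in $U^+$. By \eqref{eq:frozen} they join $f$ to $\kappa^-$ and $\kappa^+$ respectively. By \eqref{eq:cross}, $f$ is pivotal for the increasing event $\{Y=1\}$. There are at least $c(\delta/\e)^2$ choices of $f$, so Russo's formula and (P2) give
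\[
 h^\la(K)-h^\mu(K)\ge c\,(p^\la-p^\mu)\frac{\delta^2}{\e^2}\al_4(\e,\delta)
 =c\,(\la_\e-\mu_\e)\,\delta^2\,\frac{\al_4(\e,\delta)}{\al_4(\e,1)}\ge cg.\qedhere
\]
\end{proof}

\subsection{Many Mesoscopic Cells}\label{ssec:many}

Fix an integer $m\ge1$. Constants that depend on $m$ carry it as an index. For $l=1,\dots,m$ let $s_l=4^{-l}r_0$ and $B_l=H_{s_l}\setminus H_{s_l/2}$. Let $\delta$ be small compared with $s_m$. Let $\cC_l$ be the set of points of a grid $z_0+100\delta\mathbb Z^2$ within distance $s_l/16$ of $\frac34s_l\,i$, so that $|\cC_l|\asymp(s_l/\delta)^2$. We place a cell at each point of $\cC_1\cup\dots\cup\cC_m$. For almost every shift $z_0$, all cells are in general position for all $\e_k$. Let $N$ be the number of good cells, and let
\[
 X^\iota=\sum_{z\text{ good}}\big(Y_z-h^\iota(K_z)\big).
\]
Both are functions of the discrete path.

\begin{lem}\label{lem:var}
For $\iota\in\{\mu,\la\}$ we have $E^\iota[(X^\iota)^2]\le C_m\,n$.
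\end{lem}

\begin{proof}
Suppose that $z\ne z'$ are both good and $\sigma_z<\sigma_{z'}$. The path stays in $D_z$ during $[\sigma_z,\tau_z]$, so $\tau_z<\sigma_{z'}$. Thus this event, and on it the term of $z$, are determined by $\g[0,\sigma_{z'}]$. The term of $z'$ has conditional mean zero given $\g[0,\sigma_{z'}]$. So the terms of $X^\iota$ are orthogonal, and $E^\iota[(X^\iota)^2]\le E^\iota[N]$.

A good cell $z\in\cC_l$ has two arms from $D_z$ to distance $s_l/2$. By (P2) this has probability at most $C_m\al_2(\delta,1)$. There are at most $C\delta^{-2}$ cells.
\end{proof}

\begin{lem}\label{lem:count}
There is $c_0\in(0,1)$, independent of $m$, such that $P^\mu[N<c_m\,n]\le(1-c_0)^m$.
\end{lem}

\begin{proof}
Let $z\in\cC_l$. In the coordinates of this cell, put
\[
 V^\pm=\{\tfrac12<\pm\RE<1,\ \IM<2\},\qquad W=[-1,1]\times[-\tfrac23,-\tfrac13].
\]
We consider two events.
\begin{itemize}
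\item[$A_z$:] In $B_l$ there are a blue path from the negative real axis and a yellow path from the positive real axis. They meet $D$ only in $V^-$ and $V^+$ respectively, and end there at height $\frac32$.
\item[$F_z$:] Some simple curve $\pi$ crosses $W$ from left to right and changes colour at a single point $e$. Before $e$ it is blue and lies in $\{\RE<\frac14\}$. After $e$ it is yellow and lies in $\{\RE>-\frac14\}$.
\end{itemize}

On $G_z=A_z\cap F_z$ the cell is good. To see this, follow each of the two paths until it first meets $\pi$, and join them along $\pi$. The resulting arc runs from the negative to the positive axis and passes below $R$ from left to right. So it separates the starting point of $\g$ from $R$. As $\g$ can cross this arc only at $e$, it reaches $e$ before $R$. From then on it is confined by $\pi$ and the final pieces of the two paths, so it stays in $T$ until it reaches the top side.

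Next we show that $P^\mu[G_z]\ge c\,\al_2(\delta,s_l)$. This bound holds for $A_z$ by (P3). For $F_z$, reveal the yellow cluster of the right side of $W$ in $W$, together with its blue neighbours. By RSW and Harris' inequality, with probability at least $c$ this cluster stays in $\{\RE>-\frac14\}$ and contains a vertical crossing of $W$ in $\{\RE<\frac15\}$. In that case, by RSW again, a blue path joins the left side of $W$ to one of the neighbours with conditional probability at least $c$. Hence $P^\mu[F_z]\ge c$. Among the hexagons meeting $W$, both $A_z$ and $F_z$ are increasing in those that meet $V^-$ and decreasing in those that meet $V^+$. No other hexagon influences both events. Conditioning on the other hexagons and using Harris' inequality gives $P^\mu[G_z]\ge P^\mu[A_z]P^\mu[F_z]$, as required.

Let $N_l$ be the number of $z\in\cC_l$ for which $G_z$ occurs. Then
\[
 E^\mu[N_l]\ge c\,|\cC_l|\,\al_2(\delta,s_l)\ge c\,s_l^2\,n,
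\]
which exceeds $1$ for small $\delta$. Let $z,z'\in\cC_l$ be at distance $d>0$. On $G_z\cap G_{z'}$, two arms cross each of three disjoint annuli: those with radii $6\delta$ and $d/3$ around $z$ and $z'$, and the one with radii $2d$ and $s_l/2$ around $z$. By (P2),
\[
 P^\mu[G_z\cap G_{z'}]\le C\,\al_2(\delta,d)^2\al_2(d,s_l)
 \le C\,\frac{\al_2(\delta,s_l)^2}{\al_2(d,s_l)}\le C\,\al_2(\delta,s_l)^2\,\frac{s_l}{d}.
\]
The average of $s_l/d$ over all pairs is bounded, so $E^\mu[N_l^2]\le C\,E^\mu[N_l]^2$. By the Paley--Zygmund inequality, $N_l\ge\frac12E^\mu[N_l]$ with probability at least some $c_0>0$. The variables $N_1,\dots,N_m$ depend on disjoint sets of hexagons, and $N\ge\max_lN_l$. The lemma follows.
\end{proof}

\subsection{Continuum Limit}\label{ssec:limit}

We parametrise limit curves so that they are constant on no interval. A curve $\g$ from $0$ to the semicircle is \emph{regular} if the following hold for every cell.
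\begin{itemize}
\item[(R1)] It avoids $a$, the points $(\pm1,0)$, and the corners of $R$ and $T$.
\item[(R2)] Whenever it is on a side of $R$ or $T$, it visits both sides of the corresponding line in every neighbourhood of that time.
\item[(R3)] It has no double point on the bottom side of $R$.
\end{itemize}

For almost every shift $z_0$, $\G^\mu$-almost every curve is regular. Indeed, (R1) follows from the one-arm bound. A continuous function has only countably many local extreme values, so (R2) follows from Fubini's theorem. For (R3), fix a small $v>0$ and suppose that $\g$ makes an excursion of diameter more than $4v$ between two visits to a point of that side. Then, for small $u$, all nearby curves cross an annulus with radii $2u$ and $v$ four times, and its centre can be chosen among $O(1/u)$ fixed points. By (P2) the probability of this is $O(u^{-1}u^{6/5})$, which tends to $0$ with $u$. From now on we fix such a shift $z_0$, with the cells in general position.

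\begin{lem}\label{lem:cont}
Let discrete paths $\g_k$ converge to a regular curve $\g$. For large $k$, a cell is good for $\g_k$ if and only if it is good for $\g$. If it is good, then $K_k,\kappa_k^\pm,\del_k^\pm,S_k$ converge as curves to $K,\kappa^\pm,\del^\pm,S$, and $Y(\g_k)=Y(\g)$ for large $k$.
\end{lem}

\begin{proof}
Parametrise the $\g_k$ so that they converge uniformly. By (R1) and (R2), $\g$ crosses the relevant side when it first hits $R$, and again when it then leaves $T$. So these times converge, which proves the first claim.

Let the cell be good. The points $a^\pm$ are the extreme points of $K$ on the bottom side of $R$. Limits of points of $K_k$ belong to $K$, and by (R2), $K_k$ crosses that side close to $a^\pm$. Hence $a_k^\pm\to a^\pm$, and by (R3) the times of these visits converge as well. This proves the second claim.

The time $\tau$ exists for $\g$ because it exists for the $\g_k$. By (R1) and (R3), $\g(\tau)$ is neither a corner nor an end point of a wall. By (R2), $\g$ crosses a wall at time $\tau$. So for large $k$ the first wall hit by $\g_k$ is the same one.
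\end{proof}

The next lemma replaces the quad crossing lemma of \cite{a1}.

\begin{lem}\label{lem:stable}
Let $\g_k$ and $\g_k'$ be discrete paths of mesh $\e_k$ that converge to the same regular curve $\g$. For every cell that is good for $\g$,
\[
 h^\mu(K_k)-h^\mu(K_k')\to0.
\]
\end{lem}

\begin{proof}
Sample $\omega$ according to $P^\mu_{\e_k}$, and overwrite it on the hexagons frozen by $K_k$. Let $Y_k$ be the indicator of the blue crossing \eqref{eq:cross} of $Q_k$. Define $Y_k'$ from $K_k'$ and the same $\omega$. It suffices to show that $P[Y_k\ne Y_k']\to0$.

Fix $\rho\in(0,\frac1{10})$, and let $O$ be the union of the closed discs of radius $\rho$ around $x$, $a^-$ and $a^+$. The limiting past $K$ meets $\del^-\cup\del^+\cup S$ only in these three points. By compactness there is $b\in(0,\rho)$ such that
\begin{equation}\label{eq:clear}
 w\notin O,\ \dist(w,K)\le b\quad\Longrightarrow\quad B(w,2b)\cap(\del^-\cup\del^+\cup S)=\emptyset.
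\end{equation}
Fix $\ep<b/10$. Take $k$ so large that hexagons have diameter less than $\ep/4$ and that, for both sequences, the curves in Lemma~\ref{lem:cont} are within $\ep/2$ of their limits.

Colour $\del_k^+$ blue and $\del_k^-$ yellow, and run the exploration path $\xi$ from $a$ in $Q_k$. Left to itself, it would end at $a_k^-$ or $a_k^+$. We stop it at the first point $w$ that lies in $O$ or within distance $2\ep$ of $K$. Until then it meets no frozen hexagon of either past, and the walls of the two pasts agree outside $O$. So the stopped path $\xi$ is the same for $K_k$ and $K_k'$.

\emph{Case 1: $w\in O$.} Let $y\in\{x,a^-,a^+\}$ be within distance $\rho$ of $w$, and consider the last piece of $\xi$ in $B(y,\frac12)$. If $y=x$, it touches no wall. If $y=a^\pm$, it avoids $S_k$ and so touches at most one wall. In either case a monochromatic path of $\omega$ runs along one of its sides, and crosses the annulus with radii $\rho$ and $\frac12$ around $y$. By (P1), this case has probability at most $C\rho^c$.

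\emph{Case 2: $w\notin O$.} Then $\dist(w,K)=2\ep$, and by \eqref{eq:clear} the point $w$ is at distance at least $2\ep$ from $J^\pm$. So $J_k^\pm$ and $(J_k')^\pm$ have the same winding number around $w$ as $J^\pm$. Hence $w$ lies in $U^-$ for both pasts, or in $U^+$ for both. Suppose the former. We claim that
\begin{equation}\label{eq:decided}
 P[Y_k=0\mid\xi]\le C(\ep/b)^c.
\end{equation}

Go straight from $w$ towards a nearest point of $K$, then straight towards a nearest point of $K_k$, and stop on first hitting $K_k$. This gives a path $I\subset B(w,3\ep)$. Apart from $w$ it is closer than $2\ep$ to $K$, so it meets $\xi$ only at $w$. By \eqref{eq:clear} it stays in $U_k^-$ and ends on $\kappa_k^-$. Therefore $\xi\cup I$ separates $\kappa_k^+$ from $\del_k^-$ in $Q_k$, and the blue side of $\xi$ faces $\kappa_k^+$.

If $Y_k=0$, a yellow path joins $\kappa_k^+$ to $\del_k^-$. It cannot cross $\xi$, so it hits $I$. It starts in $U_k^+$, and $S_k$ avoids $B(w,\frac32b)$. So before first hitting $I$, it crosses the annulus with radii $4\ep$ and $b$ around $w$ inside $U_k^-$. This crossing uses no frozen hexagon, by \eqref{eq:frozen}. Nor does it use a hexagon revealed by $\xi$, since the yellow ones in this annulus lie on the other side of $\xi\cup I$. It is thus a yellow arm of $\omega$ in the unrevealed hexagons, and (P1) gives \eqref{eq:decided}.

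The same argument applies to $Y_k'$. If $w$ lies in $U^+$ for both pasts, we exchange the colours and obtain the same bound for the events $Y_k=1$ and $Y_k'=1$. Altogether,
\[
 \limsup_{k\to\infty}P[Y_k\ne Y_k']\le C\rho^c+C(\ep/b)^c.
\]
Let first $\ep$ and then $\rho$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Suppose that $\G^\mu$ and $\G^\la$ are not singular. Then there is a coupling $(\g,\g')$ of these laws with $\theta:=P[\g=\g']>0$. Apply Skorokhod's representation theorem to each marginal and glue the resulting couplings along $(\g,\g')$. This gives paths $\g_k$ and $\g_k'$, with laws $\G^\mu_{\e_k}$ and $\G^\la_{\e_k}$, that converge almost surely to $\g$ and $\g'$.

Choose $m$ with $(1-c_0)^m\le\theta/2$. Fix a small $\delta$ and place the cells as above. Consider the event that $\g=\g'$ and that this curve is regular, which has probability $\theta$. On it, by Lemma~\ref{lem:cont}, $\g_k$ and $\g_k'$ eventually have the same good cells and the same outcomes $Y$. Lemma~\ref{lem:gain} also applies for large $k$, because the limiting past of a good cell avoids the vertical sides of $R$. With Lemma~\ref{lem:stable} we obtain
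\begin{align*}
 X^\mu(\g_k)-X^\la(\g_k')
 &=\sum_{\text{good cells}}\big(h^\la(K_k')-h^\mu(K_k')\big)
  +\sum_{\text{good cells}}\big(h^\mu(K_k')-h^\mu(K_k)\big)\\
 &\ge cg\,N(\g_k)-o(1)
\end{align*}
as $k\to\infty$. Put $c_m'=c\,c_m/3$ and recall that $ng\ge1$. On our event, for every large $k$, at least one of the following holds:
\[
 N(\g_k)<c_m\,n,\qquad |X^\mu(\g_k)|\ge c_m'\,ng,\qquad |X^\la(\g_k')|\ge c_m'\,ng.
\]
The first has probability at most $\theta/2$ by Lemma~\ref{lem:count}. Each of the others has probability at most $C_m/(ng^2)$ by Lemma~\ref{lem:var} and Chebyshev's inequality. Fatou's lemma and \eqref{eq:ng} now give
\[
 \theta\le\frac\theta2+C_m\,\delta^{1/5},
\]
which is false for small $\delta$.
\end{proof}

\end{document}
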